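\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\def\co{\colon\thinspace}

\title{How many contact structures approximate a taut $C^0$-foliation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which taut $C^0$-foliations of closed $3$-manifolds are approximated by infinitely many non-contactomorphic contact structures. They are those whose tangent plane field carries a cycle of Euler characteristic zero. Near every other taut foliation all contact structures have vanishing Giroux torsion and fall into finitely many classes. In particular, Vogel's uniqueness theorem fails for $C^0$-foliations, as Bowden suspected. It even fails for a foliation that is homeomorphic to the product fibration of $\Sigma\times S^1$.
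\end{abstract}

\maketitle

\section{Introduction}

Eliashberg and Thurston \cite{ETh} showed that almost every $C^2$-foliation of a closed $3$-manifold is a $C^0$-limit of contact structures. Bowden \cite{Bow} and Kazez--Roberts \cite{KR} extended this to foliations whose tangent planes are merely continuous. To what extent does the foliation determine the contact structure? In class $C^2$ the answer is the following.

\begin{thm}[Vogel \cite{Vog}]\label{Vogel}
Let $\F$ be a cooriented $C^2$-foliation of a closed oriented $3$-manifold. Suppose that $\F$ has no closed leaf of genus at most one, and is neither a foliation by planes nor a foliation by cylinders. Then all positive contact structures in some $C^0$-neighbourhood of $T\F$ are isotopic.
\end{thm}

Bowden asked what remains of this for $C^0$-foliations. He proposed a possible counterexample, built from a geodesic lamination, and suggested that minimal sets of cylinders may have to be excluded \cite[Section 9]{Bow}.

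We show that, for finiteness, the right condition concerns the plane field and not the leaves. A \emph{cycle} of $T\F$ is a non-zero closed current that is positively tangent to $T\F$ (Definition \ref{def_cycle}). Invariant transverse measures give cycles. So do closed surfaces that are positively tangent to $T\F$ without being leaves. The \emph{Euler characteristic} of a cycle is the value of the Euler class $e(T\F)$ on it.

\begin{thm}\label{main}
Let $\F$ be a taut $C^0$-foliation of a closed oriented $3$-manifold $M$, other than the foliation of $S^2\times S^1$ by spheres. Then the following are equivalent.
\begin{enumerate}
\item[(a)] No cycle of $T\F$ has Euler characteristic zero.
\item[(b)] The real class $-e(T\F)$ is represented by a closed $2$-form that is positive on $T\F$.
\item[(c)] All positive contact structures in some $C^0$-neighbourhood of $T\F$ have Giroux torsion zero.
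\item[(d)] The positive contact structures in some $C^0$-neighbourhood of $T\F$ fall into finitely many contactomorphism classes.
\end{enumerate}
If these conditions fail, then every $C^0$-neighbourhood of $T\F$ contains universally tight positive contact structures whose Giroux torsion is finite and arbitrarily large.
\end{thm}

Condition (a) does not depend on the orientation of $M$, so positive and negative contact structures always behave alike. For $C^2$-foliations it amounts to Vogel's hypothesis, so his three exceptions are instances of a single phenomenon (Remark \ref{rem_C2}). In class $C^0$ there are new exceptions.

\begin{cor}\label{cor_intro}
Let $\Sigma$ be a closed oriented surface of genus at least two. There are taut $C^0$-foliations of $\Sigma\times S^1$ that satisfy all hypotheses of Theorem \ref{Vogel} except regularity, and that have infinitely many pairwise non-contactomorphic universally tight contact structures in each $C^0$-neighbourhood. Bowden's example has this property. So does a foliation that is homeomorphic to the product foliation by the surfaces $\Sigma\times\{pt\}$.
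\end{cor}

Theorem \ref{main} falls short of a full $C^0$-version of Theorem \ref{Vogel}. Under condition (a) we prove finiteness up to contactomorphism, and we do not prove uniqueness up to isotopy. That question remains open here (Problem \ref{problem}).

The closest earlier work is that of Vogel \cite{Vog}, who also discusses non-uniqueness in the cases he excludes. The model case is Giroux's family of contact structures on $T^3$. Bowden and Massoni \cite{BM} have shown that the approximating contact structure is invariant under homeomorphisms between foliations to which uniqueness applies. Corollary \ref{cor_intro} shows that some regularity is needed for this. Tangent tori that are not leaves were introduced by Colin, Kazez and Roberts \cite{CKR}, who used them to produce overtwisted approximations.

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) combine Sullivan's duality \cite{Sull} with known filling obstructions and the finiteness theorem of Colin, Giroux and Honda \cite{CGH}. Most of the work is in the converse, which has three steps.
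\begin{enumerate}
\item A cycle of Euler characteristic zero yields embedded tori that are almost tangent to $T\F$. We smooth the cycle and make its class rational, as in Tischler's argument \cite{Tis}. No structure theory of leaves is needed.
\item Along an almost tangent torus, one can insert any amount of Giroux torsion into any nearby contact structure by a $C^0$-small modification. The usual Lutz modification requires a torus transverse to the contact structure. Ours may have many tangencies, and we remove them using Giroux's convex surface theory \cite{Gir,Gir2}.
\item Every contact structure near $T\F$ has finite torsion. Hence the second step produces infinitely many different contact structures.
\end{enumerate}

\subsection*{Outline of Paper:} Section \ref{sec_cycles} treats cycles and almost tangent surfaces. In Section \ref{sec_torsion} we bound the Giroux torsion of contact structures near a taut foliation, and in Section \ref{sec_insert} we show how to increase it. Theorem \ref{main} is proved in Section \ref{sec_proof}. Section \ref{sec_discussion} contains the examples and some remarks.

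\medskip

\noindent{\bf Conventions:} The manifold $M$ is closed, connected and oriented, and has a fixed Riemannian metric. Plane fields are cooriented, and hence oriented. Two plane fields are \emph{$\epsilon$-close} if the angle between their positive conormals is everywhere less than $\epsilon$. Contact structures are smooth, and are positive unless we say otherwise.

\section{Cycles of $C^0$-foliations}\label{sec_cycles}

As in \cite{Bow}, a {\bf $C^0$-foliation} is a cooriented foliation with smoothly immersed leaves and a continuous tangent plane field. It is {\bf taut} if a closed transversal passes through every point. A closed $2$-form {\bf dominates} a plane field if it is positive on it. By Sullivan's criterion, a $C^0$-foliation is taut if and only if its tangent plane field is dominated by some closed $2$-form (\cite{Sull}, see also \cite{CKR}).

From now on $\F$ is as in Theorem \ref{main} and $\eta=T\F$.

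\begin{thm}[Bowden \cite{Bow}, Kazez--Roberts \cite{KR}]\label{approx}
The plane field $\eta$ is a $C^0$-limit of positive contact structures and of negative contact structures. All contact structures in a sufficiently small $C^0$-neighbourhood of $\eta$ are universally tight.
\end{thm}

The Euler class of a tight contact structure vanishes on embedded spheres and tori \cite{El}. Since $\eta$ is homotopic to such a contact structure, we have
\begin{equation}\label{euler}
\langle e(\eta),[S]\rangle=0\quad\text{for every embedded sphere or torus }S\subset M.
\end{equation}

\subsection*{Cycles and dominating forms}
Let $v$ be the continuous field of positively oriented unit bivectors tangent to $\eta$.

\begin{defn}\label{def_cycle}
A {\bf cycle} of $\eta$ is a current of the form
$$C(\sigma)=\int_M\sigma(v)\,d\mu,\qquad \sigma\in\Omega^2(M),$$
that vanishes on exact forms, where $\mu$ is a non-zero finite positive measure. It defines a class $[C]\in H_2(M;\R)$, and we put $\chi(C)=\langle e(\eta),[C]\rangle$.
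\end{defn}

\begin{lem}[Sullivan \cite{Sull}]\label{duality}
Let $a\in H^2(M;\R)$ be positive on every cycle of $\eta$. Then $a$ is represented by a form that dominates $\eta$.
\end{lem}

\begin{proof}
The functions $\omega(v)$, for $\omega$ closed with $[\omega]=a$, form an affine subspace $A\subset C^0(M)$. Suppose that $A$ misses the open cone of positive functions. By the Hahn--Banach theorem there is a non-zero positive measure $\mu$ that is non-positive on $A$. Since $A$ is affine, $\mu$ is constant on $A$. The associated current therefore vanishes on exact forms. It is a cycle on which $a$ is non-positive, contrary to the hypothesis.
\end{proof}

\subsection*{Almost tangent surfaces}
A closed cooriented embedded surface $S$ is {\bf $\epsilon$-tangent} to $\eta$ if its conormal everywhere makes an angle less than $\epsilon$ with that of $\eta$. For $\epsilon<\pi/2$, orthogonal projection identifies $TS$ with $\eta|_S$ as oriented bundles. Hence each component $S_i$ satisfies
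\begin{equation}\label{chi}
\chi(S_i)=\langle e(\eta),[S_i]\rangle .
\end{equation}
By \eqref{euler}, no component is a sphere.

We identify $H_2(M;\R)$ with $H^1(M;\R)$ by Poincar\'e duality.

\begin{lem}[Smoothing a cycle]\label{smoothing}
Let $C$ be a cycle and let $0<\epsilon<\pi/2$. There is a smooth closed $1$-form $\tau$ with the following properties.
\begin{enumerate}
\item It represents $[C]$.
\item Wherever it is non-zero, it makes an angle at most $\epsilon$ with the conormal of $\eta$.
\item The open set $U=\{\tau\neq0\}$ contains the support of $C$.
\item The class $[C]$ lies in the image of $H^1_c(U;\R)\to H^1(M;\R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose vector fields $X_1,\dots,X_k$ that span $TM$ at each point. For $b\in\R^k$ put
$$\Phi_b=\exp(b_1X_1)\circ\cdots\circ\exp(b_kX_k).$$
For small $r$, the map $b\mapsto\Phi_b(q)$ is a submersion on $\{|b|<r\}$ for every $q$. Also, $(\Phi_b)_*\eta$ is $\epsilon$-close to $\eta$ for $|b|<r$.

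Let $\rho\geq0$ be a bump function supported in this ball, with $\rho(0)>0$ and integral one. Consider the current
$$\int(\Phi_b)_*C\;\rho(b)\,db .$$
It is closed and homologous to $C$. By the submersion property it is smooth, that is, of the form $\sigma\mapsto\int\tau\wedge\sigma$ for a smooth closed $1$-form $\tau$. This gives (1). The covectors making an angle at most $\epsilon$ with the conormal of $\eta$ form a convex cone, which gives (2).

Let $\sigma_0$ be a smooth $2$-form, not necessarily closed, that is positive on all planes making an angle at most $\epsilon$ with $\eta$. The density of $\tau\wedge\sigma_0$ at $p$ is bounded below by a positive multiple of $\int k(p,q)\,d\mu(q)$. Here $k(\cdot,q)$ is the density of the image of $\rho\,db$ under $b\mapsto\Phi_b(q)$. The function $k$ is continuous and non-negative, and it is positive on the diagonal. So $\tau(p)\neq0$ for $p$ in the support of $\mu$, which is (3).

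Finally, repeat the construction with a much smaller radius. This gives a representative of $[C]$ with compact support in $U$, and (4) follows.
\end{proof}

\begin{prop}\label{tori}
Every cycle of $\eta$ satisfies $\chi(C)\leq0$. If $\chi(C)=0$ for some cycle, then for every $\epsilon>0$ there is an embedded torus that is $\epsilon$-tangent to $\eta$.
\end{prop}

\begin{proof}
We may assume that $\epsilon<\pi/2$. Apply Lemma \ref{smoothing} with $\epsilon/2$, and let $V\subset H^1(M;\R)$ be the image of $H^1_c(U;\R)$. If $\chi(C)=0$, replace $V$ by its intersection with the kernel of $e(\eta)$. In both cases $V$ is defined over $\mathbb{Q}$ and contains $[C]$.

Represent a basis of $V$ by closed forms $\sigma_1,\dots,\sigma_m$ with compact support in $U$. There are arbitrarily small $t_i$ such that
$$\tau'=\tau+\sum t_i\sigma_i$$
has a rational class. The norm of $\tau$ is bounded away from zero on the supports of the $\sigma_i$. So for small $t_i$ the form $\tau'$ is not identically zero, and wherever it is non-zero it makes an angle less than $\epsilon$ with the conormal of $\eta$.

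A positive multiple of $\tau'$ is the differential of a non-constant map $f\co M\to\R/\Z$. By Sard's theorem $f$ has a non-empty regular level set $S$. This surface is $\epsilon$-tangent to $\eta$, and its class is a positive multiple of $[\tau']$.

No component of $S$ is a sphere. Hence $\langle e(\eta),[\tau']\rangle\leq0$ by \eqref{chi}, and letting $t_i\to0$ gives $\chi(C)\leq0$. If $\chi(C)=0$, then $\chi(S)=0$ by the choice of $V$. In that case every component of $S$ is a torus.
\end{proof}

\section{Giroux torsion and weak fillings}\label{sec_torsion}

An {\bf $n$-torsion domain} in $(M,\xi)$ is a contact embedding of
$$\bigl(T^2\times[0,2\pi n],\ \ker(\cos t\,dx-\sin t\,dy)\bigr).$$
The {\bf Giroux torsion} of $\xi$ is the supremum of the integers $n\geq1$ for which such a domain exists, and is zero if there is none. It is a contactomorphism invariant.

\begin{thm}[Colin--Giroux--Honda {\cite[Th\'eor\`eme 6]{CGH}}]\label{CGH}
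For each $n$, a closed $3$-manifold carries only finitely many contactomorphism classes of tight contact structures with Giroux torsion at most $n$.
\end{thm}

We also need the Ozsv\'ath--Szab\'o contact invariant with twisted coefficients. Put $R=\Z[H_2(M;\Z)]$. This is a ring of Laurent polynomials, and in particular a unique factorisation domain. The invariant $c(\xi)$ is an element of the finitely generated $R$-module $N=\widehat{HF}(-M;R)$, defined up to units.

A closed $2$-form $\omega$ gives a ring homomorphism $R\to\Z[\R]$ by integration over homology classes. Changing coefficients along it sends $c(\xi)$ to a class $c(\xi;[\omega])$.

\begin{thm}[Ozsv\'ath--Szab\'o {\cite[Theorem 4.2]{OS}}]\label{OS}
If $(W,\Omega)$ is a weak symplectic filling of $(M,\xi)$, then $c(\xi;[\Omega|_M])$ is a non-torsion element over $\Z[\R]$.
\end{thm}

\begin{thm}[Ghiggini--Honda \cite{GH}]\label{GH}
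Suppose that $\xi$ is obtained from $\xi'$ by a full Lutz twist along a pre-Lagrangian torus $T$, that is, by inserting a $1$-torsion domain along $T$. Then, up to a unit, $c(\xi)=(e^{[T]}-1)\,c(\xi')$.
\end{thm}

\begin{prop}\label{finite}
Let $\xi$ be a contact structure, and let $\omega$ be a closed $2$-form that dominates both $\eta$ and $\xi$. Then:
\begin{enumerate}
\item $\xi$ is tight;
\item the torus $T$ of any torsion domain satisfies $\int_T\omega\neq0$;
\item the Giroux torsion of $\xi$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{approx} there is a negative contact structure $\xi_-$ dominated by $\omega$. Choose a smooth $1$-form $\alpha$ with $\alpha\wedge\omega>0$. As in \cite{ETh}, for small $\delta>0$ the form $\omega+\delta\,d(t\alpha)$ makes $M\times[-1,1]$ a weak filling of $(M,\xi)\sqcup(-M,\xi_-)$.

The second boundary component can be capped off symplectically \cite{El2,Et}. This gives a weak filling of $(M,\xi)$ whose symplectic form restricts to the class $[\omega]$ on $M$. So $\xi$ is tight, and $c(\xi;[\omega])$ is non-torsion by Theorem \ref{OS}.

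Suppose that $\xi$ has an $n$-torsion domain with torus $T$. Removing the domain and regluing gives a contact structure $\xi'$. By Theorem \ref{GH}, up to a unit,
\begin{equation}\label{divisible}
c(\xi)=(e^{[T]}-1)^n\,c(\xi').
\end{equation}
If $\int_T\omega=0$, then $c(\xi;[\omega])=0$, which is a contradiction. This proves (2), and shows in particular that $[T]\neq0$.

Domination is an open condition. We may therefore perturb $\omega$ so that integration of $\omega$ is injective on $H_2(M;\Z)$. Then $R\to\Z[\R]$ is injective, and the first part of the proof shows that $c(\xi)$ is a non-torsion element of $N$. Since $N$ is finitely generated, there is an $R$-linear map $\ell\co N\to R$ with $\ell(c(\xi))\neq0$.

The element $e^{[T]}-1$ is not a unit of $R$. By \eqref{divisible}, $n$ is at most the number of prime factors of $\ell(c(\xi))$, counted with multiplicity. This bound does not depend on $T$, and (3) follows.
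\end{proof}

\begin{rem}
Part (2) is known, and also follows from the work of Niederkr\"uger and Wendl \cite{NW}.
\end{rem}

\section{Inserting torsion along an almost tangent torus}\label{sec_insert}

Let $T$ be an oriented torus. Consider a form $u_z\,dz+\beta_z$ on $T\times\R$, where $u_z$ is a family of functions and $\beta_z$ a family of $1$-forms on $T$. It is a positive contact form exactly when
\begin{equation}\label{contact}
u\,d\beta+\beta\wedge du+\dot\beta\wedge\beta>0 .
\end{equation}
Here $d$ is the differential on $T$ and the dot is the derivative in $z$. We call the form {\bf horizontal} if $u\equiv1$. At a zero of $\beta_z$, condition \eqref{contact} says that $u$ and $d\beta_z$ have the same sign. In the horizontal case, therefore, $d\beta_z>0$ at every zero.

The surface $T\times\{0\}$ is {\bf convex} if there is a function $u_0$ such that $\beta=\beta_0$ satisfies
\begin{equation}\label{convex}
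u_0\,d\beta+\beta\wedge du_0>0 .
\end{equation}
Any closed surface becomes convex after a $C^\infty$-small perturbation \cite{Gir}. The dividing set $\Gamma=\{u_0=0\}$ is a non-empty multicurve. It cuts $T$ into the regions $R_\pm=\{\pm u_0>0\}$, on which $d(\beta/u_0)>0$. The characteristic foliation crosses $\Gamma$ from $R_+$ to $R_-$. If the contact structure is tight, then by Giroux's criterion $\Gamma$ consists of parallel essential circles.

\subsection*{Removing the tangencies}
The next lemma is a version of Giroux's flexibility in which we control the signs of the zeros along the way.

\begin{lem}\label{remove}
Suppose that $\beta$ satisfies \eqref{convex}, that $\Gamma$ consists of essential circles, and that $d\beta>0$ at all zeros of $\beta$. Then there is a $1$-form $\beta'$ with the following properties.
\begin{enumerate}
\item It satisfies \eqref{convex} with the same function $u_0$.
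\item It agrees with $\beta$ near $R_-\cup\Gamma$.
\item In suitable oriented coordinates on $T=\R^2/\Z^2$, it has the form
$$\beta'=r(\cos\varphi\,dx+\sin\varphi\,dy)$$
for smooth functions $r\co T\to(0,\infty)$ and $\varphi\co T\to\R$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose coordinates in which the circles of $\Gamma$ are given by $y=\mathrm{const}$. Let $X$ be the vector field dual to $\beta$ with respect to an area form, so that $X$ directs the characteristic foliation. By \eqref{convex}, all zeros of $X$ lie in $R_+$.

Consider a nowhere zero vector field on the closure of an annulus of $T\setminus\Gamma$ that is transverse to the boundary. Homotope it through such fields until it equals $\pm\partial_y$ along the boundary. Its \emph{turning} is then the total change of its angle along an arc that crosses the annulus upwards. The turning is invariant under orientation-preserving diffeomorphisms of the annulus that preserve each boundary circle, since the derivative of a Dehn twist is homotopic to the identity through shears.

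\emph{Annuli of $R_-$.} On such an annulus $X$ has no zeros and points inwards along the boundary. By the Poincar\'e--Bendixson theorem it has a closed orbit. Every closed orbit is essential, because there are no zeros. Two closed orbits would bound an annulus over which the area form $d(\beta/u_0)$ has integral zero, so there is exactly one.

This orbit is hyperbolic and attracting, since the flow contracts a suitable area form. It has a thin annular neighbourhood with boundary transverse to $X$, and outside this neighbourhood the flow is a product. Across the neighbourhood $X$ turns from one transverse direction to the other through the direction of the orbit. The turning of $X$ is therefore $\pi$ or $-\pi$.

\emph{Annuli of $R_+$.} Let $A$ be such an open annulus, with the Liouville form $\lambda=\beta/u_0$. Near $\partial A$ the Liouville field is a positive multiple of $X$, and the area of each end is infinite. So each end is a positive end of the symplectisation of a circle.

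On $S^1\times\R$, with coordinates $(p,q)$, consider the two Liouville forms
$$\lambda_\pm=q\,dp\pm dq .$$
They have no zeros. For $q\neq0$ they equal $q\,d(p\pm\log|q|)$, so their ends are also positive ends of symplectisations of circles. Hence, for either sign, there is an orientation-preserving diffeomorphism $S^1\times\R\to A$ that takes $\lambda_\pm$ to a form $\lambda'$ equal to $\lambda$ outside a compact set.

The Liouville field of $\lambda_\pm$ is $q\,\partial_q\mp\partial_p$. So the two signs realise the two turnings $\pi$ and $-\pi$. Choose the sign so that the turning on $A$ cancels the turning on the annulus of $R_-$ directly above $A$.

Put $\beta'=u_0\lambda'$ on each such annulus $A$, and $\beta'=\beta$ elsewhere. Then (1) and (2) hold, and $\beta'$ has no zeros. Its winding number along a circle of $\Gamma$ vanishes, by transversality. Its winding number in the $y$-direction vanishes by the choice of signs. So its angle lifts to a real-valued function, which is (3).
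\end{proof}

\subsection*{A horizontal layer with large torsion}

\begin{lem}\label{layer}
Let $dz+\beta_z$ define a tight contact structure on $T\times(-h,h)$, and suppose that $T\times\{0\}$ is convex. Let $n\geq1$ and $0<\delta<h$. Then there is a horizontal contact form $dz+\gamma_z$ on $T\times(-h,5+h)$ that has an $n$-torsion domain and satisfies
$$\gamma_z=\beta_z\ \text{ for }z\leq-\delta,\qquad \gamma_z=\beta_{z-5}\ \text{ for }z\geq5+\delta .$$
\end{lem}

\begin{proof}
Apply Lemma \ref{remove} to $\beta=\beta_0$, and let $\beta'$, $r$ and $\varphi$ be as there. For a family $\rho(\cos\theta\,dx+\sin\theta\,dy)$ with $\rho>0$, the last term of \eqref{contact} equals $-\rho^2\dot\theta\,dx\wedge dy$. It is positive when $\theta$ decreases.

\medskip
\textbf{Step 1: A piecewise smooth solution.} Choose $c\in2\pi\Z$ with $c<\min\varphi$. Choose an integer $m$ with $\max\varphi-2\pi m<c-6\pi n$. We define pairs $(u_z,\tilde\beta_z)$ as follows.
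\begin{itemize}
\item For $z\leq0$, take $(1,\beta_z)$.
\item On $[0,1]$, interpolate linearly from $\beta$ to $\beta'$, and take $u=Ku_0$.
\item On $[1,2]$, interpolate $(\rho,\theta)$ linearly from $(r,\varphi)$ to $(1,c)$, and take $u=0$.
\item On $[2,3]$, take $\rho=1$, $\theta=c-6\pi n(z-2)$ and $u=1$.
\item On $[3,4]$, interpolate $(\rho,\theta)$ linearly from $(1,c-6\pi n)$ to $(r,\varphi-2\pi m)$, and take $u=0$.
\item On $[4,5]$, interpolate linearly from $\beta'$ to $\beta$, and take $u=Ku_0$.
\item For $z\geq5$, take $(1,\beta_{z-5})$.
\end{itemize}
Condition \eqref{convex} is convex in $\beta$. So \eqref{contact} holds on $[0,1]$ and on $[4,5]$ when the constant $K$ is large. On the three middle intervals it holds because $\theta$ decreases. The family $\tilde\beta_z$ is continuous in $z$.

Moreover,
\begin{equation}\label{poszero}
d\tilde\beta_z>0\quad\text{at every zero of }\tilde\beta_z .
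\end{equation}
Indeed, there are no zeros for $z\in[1,4]$. On $[0,1]$ and $[4,5]$ the zeros lie in $R_+$, by part (2) of Lemma \ref{remove}, and there \eqref{convex} gives \eqref{poszero}. Outside $[0,5]$ the form is horizontal.

\medskip
\textbf{Step 2: Smoothing.} Near each of the six break points, convolve $u$ and $\tilde\beta$ in the variable $z$ with a narrow bump function. Use a cut-off to leave them unchanged outside small intervals around the break points.

As the bump function narrows, $\tilde\beta$ and $d\tilde\beta$ converge uniformly. Near a break point, the triple $(u,du,\partial_z\tilde\beta)$ stays close to the segment joining its two one-sided limits. The left-hand side of \eqref{contact} is affine in this triple. So for a narrow enough bump function, \eqref{contact} and \eqref{poszero} continue to hold.

We obtain a smooth contact form $\alpha=u\,dz+\tilde\beta_z$. By \eqref{poszero}, $u>0$ at all zeros of $\tilde\beta$. We arrange that nothing has changed on the interval $J'=[2+\frac16,2+\frac56]$, or outside a compact subset of $(-\delta,5+\delta)$.

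\medskip
\textbf{Step 3: Making the form horizontal.} Let $\zeta(z)\geq0$ be a cut-off function that vanishes on $J'$ and outside $(-\delta,5+\delta)$, and equals one wherever $u_z\not\equiv1$. Let $\tilde\beta_z^\sharp$ be the metric dual of $\tilde\beta_z$, and put $V_z=K'\zeta(z)\tilde\beta_z^\sharp$. The form $\tilde\beta$ has no zeros on the compact set $\{u\leq0\}$. So for large $K'$,
\begin{equation}\label{transverse}
\alpha(\partial_z+V_z)=u+K'\zeta\,|\tilde\beta_z|^2>0 .
\end{equation}

The isotopy of $T$ generated by $V_z$ need not end at the identity. We correct this on the interval $J=[2+\frac13,2+\frac23]$. Let $g_1$ and $g_2$ be the diffeomorphisms generated by $V_z$ before and after $J$. Redefine $V_z$ on $J$, with support in the interior, so that it generates an isotopy from the identity to $g_2^{-1}\circ g_1^{-1}$.

Next replace $\rho=1$ on $J'$ by a positive function $\rho(z)$ that equals one near $\partial J'$ and satisfies $\rho|V_z|<1$ on $J$. On $J'$ the form is now
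$$\alpha=dz+\rho(z)\bigl(\cos\theta(z)\,dx+\sin\theta(z)\,dy\bigr).$$
It is still contact, and $\alpha(\partial_z+V_z)>0$ holds everywhere.

Let $g_z$ be the isotopy generated by $V_z$, starting at the identity. The diffeomorphism $\Phi(p,z)=(g_z(p),z)$ is the identity for $z\leq-\delta$ and for $z\geq5+\delta$. It takes $\partial_z$ to $\partial_z+V_z$. Thus $\Phi^*\alpha$ is positive on $\partial_z$, and dividing by $\Phi^*\alpha(\partial_z)$ gives a horizontal form $dz+\gamma_z$ with the required ends.

It remains to find the torsion domain. On $T\times J$ use the coordinates
$$x'=x+\int\rho^{-1}\cos\theta\,dz,\qquad y'=y+\int\rho^{-1}\sin\theta\,dz .$$
In these coordinates $\alpha=\rho(\cos\theta\,dx'+\sin\theta\,dy')$. Along $J$ the angle $\theta$ decreases from $c-2\pi n$ to $c-4\pi n$. So $T\times J$ is an $n$-torsion domain for $\alpha$.
\end{proof}

\subsection*{Squashing the layer}
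The layer of Lemma \ref{layer} may be far from the planes $\ker dz$. But it is horizontal, so it can be flattened.

\begin{prop}[Insertion]\label{insert}
Let $0<\epsilon<1/20$. Let $T\subset M$ be a torus that is $\epsilon$-tangent to $\eta$, and let $\xi$ be a tight contact structure that is $\epsilon$-close to $\eta$. Then for every $n$ there is a contact structure $\xi_n$ that is $6\epsilon$-close to $\eta$ and has Giroux torsion at least $n$.
\end{prop}

\begin{proof}
Perturb $T$ to be convex for $\xi$, keeping it $\epsilon$-tangent to $\eta$. Let $T\times(-h,h)$ be a normal collar, where $z$ is the signed distance from $T$. For small $h$, the plane field $\ker dz$ is $2\epsilon$-close to $\eta$ on the collar, and hence $3\epsilon$-close to $\xi$. So $\xi=\ker(dz+\beta_z)$ there.

The metrics on the level tori converge to the metric on $T$ as $h\to0$. After shrinking $h$, we may therefore assume that every $\beta_z$ has norm less than $\tan4\epsilon$ in each of these metrics.

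Apply Lemma \ref{layer} with $\delta=h/2$. Choose a diffeomorphism
$$\psi\co(-h,5+h)\longrightarrow(-h,h)$$
with the following properties:
\begin{itemize}
\item $\psi(z)=z$ near $-h$, and $\psi(z)=z-5$ near $5+h$;
\item $0<\psi'\leq1$ everywhere;
\item $\psi'\,|\gamma_z|<\tan4\epsilon$ on $[-\delta,5+\delta]$, in each of the level metrics.
\end{itemize}
Such a map exists. We must shorten the interval by exactly $5$, and the interval $[-\delta,5+\delta]$ has length greater than $5$. So we can make $\psi'$ as small as we like on it, and recover the remaining length in the two adjacent intervals.

In the coordinate $w=\psi(z)$, the contact structure $\ker(dz+\gamma_z)$ becomes
$$\ker\bigl(dw+\psi'(z)\gamma_z\bigr).$$
This agrees with $\xi$ near the boundary of the collar. It is $4\epsilon$-close to $\ker dw$, and hence $6\epsilon$-close to $\eta$. Extending it by $\xi$ gives $\xi_n$.
\end{proof}

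\section{Proof of Theorem \ref{main}}\label{sec_proof}

\subsection*{(a) implies (b)} By Proposition \ref{tori} every cycle has $\chi(C)\leq0$. Under (a), the class $-e(\eta)$ is therefore positive on all cycles. Now apply Lemma \ref{duality}.

\subsection*{(b) implies (c)} Let $\omega$ dominate $\eta$ and represent $-e(\eta)$. The plane fields dominated by $\omega$ form a $C^0$-neighbourhood of $\eta$. Let $\xi$ be a contact structure in this neighbourhood, and suppose that it has a torsion domain with torus $T$. Then $\int_T\omega=0$ by \eqref{euler}. This contradicts part (2) of Proposition \ref{finite}.

\subsection*{(c) implies (d)} After shrinking the neighbourhood, all contact structures in it are tight by Theorem \ref{approx}. They have torsion zero, so Theorem \ref{CGH} applies.

\subsection*{(d) implies (a)} Suppose that some cycle has Euler characteristic zero, and let $\mathcal{U}$ be any $C^0$-neighbourhood of $\eta$. Fix a form $\omega$ that dominates $\eta$. Choose $\epsilon<1/20$ so small that every contact structure $6\epsilon$-close to $\eta$ lies in $\mathcal{U}$, is dominated by $\omega$, and is universally tight.

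Proposition \ref{tori} gives a torus that is $\epsilon$-tangent to $\eta$. Theorem \ref{approx} gives a tight contact structure that is $\epsilon$-close to $\eta$. Proposition \ref{insert} then produces universally tight contact structures $\xi_n\in\mathcal{U}$ with Giroux torsion at least $n$. By part (3) of Proposition \ref{finite}, each of them has finite torsion.

The torsion thus takes infinitely many values on $\mathcal{U}$, and so (d) fails. This also proves the last assertion of the theorem. \qed

\section{Consequences and discussion}\label{sec_discussion}

The next two examples prove Corollary \ref{cor_intro}.

\begin{ex}[Bowden's example]\label{ex_Bowden}
Let $\Lambda$ be an oriented geodesic lamination of $\Sigma$ without closed leaves, whose complementary regions are ideal polygons with an even number of sides. Filling the complement of $\Lambda\times S^1$ with stacks of chairs gives a taut $C^0$-foliation $\F$ of $\Sigma\times S^1$ \cite[Section 9]{Bow}. It has no closed leaves, and it has both cylinders and planes as leaves.

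The lamination $\Lambda$ has an invariant transverse measure, which defines a closed $1$-current on $\Sigma$. Its product with $S^1$ is a cycle of $T\F$. The class of this cycle is a real combination of vertical tori, so its Euler characteristic is zero by \eqref{euler}. By Theorem \ref{main}, every neighbourhood of $T\F$ contains infinitely many pairwise non-contactomorphic universally tight contact structures. This holds for every choice of the directions of the chairs.
\end{ex}

\begin{ex}[A fibration]\label{ex_fibration}
Let $\gamma\subset\Sigma$ be a non-separating simple closed curve, with oriented collar coordinates $(x,s)\in S^1\times(-1,1)$. Choose a non-decreasing function $F(s)$ that is smooth for $s\neq0$, equals $0$ near $-1$, equals $1$ near $1$, and equals $\frac12+s^{1/3}$ near $0$. Extending by a constant gives a continuous map $f\co\Sigma\to\R/\Z$.

The graphs $\{\theta=f+\mathrm{const}\}$ are smooth surfaces of the same genus as $\Sigma$. They form a $C^0$-foliation $\F$ of $\Sigma\times S^1$. It is the image of the product foliation under the homeomorphism $(p,\theta)\mapsto(p,\theta+f(p))$. Along the torus $\gamma\times S^1$, the tangent plane of $\F$ is spanned by $\partial_x$ and $\partial_\theta$. This torus is therefore a cycle of Euler characteristic zero, although it is not a leaf.

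To see that $\F$ is taut, choose a closed $1$-form $\tau$ on $\Sigma$ that equals $dx$ on the collar. This is possible because $\gamma$ is non-separating. An area form $\sigma$ of $\Sigma$ is non-negative on $T\F$, and it vanishes on $T\F$ only along the torus. There $\tau\wedge d\theta$ is positive. So $\sigma+\delta\,\tau\wedge d\theta$ dominates $T\F$ for small $\delta>0$.

By Theorem \ref{main}, every neighbourhood of $T\F$ contains infinitely many contactomorphism classes. By Theorem \ref{Vogel}, a small neighbourhood of the product foliation contains only one. So condition (a) cannot be read off from the topological type of the foliation.
\end{ex}

In the opposite direction, many manifolds have no exceptional foliations at all.

\begin{cor}
Suppose that every embedded torus in $M$ is null-homologous. Then every taut $C^0$-foliation of $M$, other than the foliation of $S^2\times S^1$ by spheres, satisfies conditions (a)--(d).
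\end{cor}

\begin{proof}
If (a) failed, then Proposition \ref{tori} would give $\epsilon$-tangent tori for every $\epsilon$. For small $\epsilon$, a dominating form has positive integral over such a torus, so the torus is not null-homologous.
\end{proof}

\begin{rem}\label{rem_C2}
For a $C^2$-foliation, cycles are the same as invariant transverse measures \cite{Sull}. By Sacksteder's theorem, either such a measure is supported on closed leaves, or the foliation has no holonomy. In the first case, Euler characteristic zero forces a torus leaf. In the second case it forces the leaves to be all tori, all cylinders or all planes. These are the cases excluded in Theorem \ref{Vogel}. The new exceptions in class $C^0$ come from measures on exceptional minimal sets, as in Example \ref{ex_Bowden}, and from the failure of unique integrability, as in Example \ref{ex_fibration}.
\end{rem}

Theorem \ref{main} shows that condition (a) is necessary for the approximating contact structure to be unique, and that it is sufficient for finiteness. It leaves open the following.

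\begin{prob}\label{problem}
Let $\F$ be a taut $C^0$-foliation that satisfies condition (a). Are all positive contact structures in some $C^0$-neighbourhood of $T\F$ isotopic?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Bow} J. Bowden, \emph{Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. \textbf{26} (2016), 1255--1296.

\bibitem{BM} J. Bowden and T. Massoni, \emph{Topological invariance of Liouville structures for taut foliations}, preprint (2025).

\bibitem{CGH} V. Colin, E. Giroux and K. Honda, \emph{Finitude homotopique et isotopique des structures de contact tendues}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{109} (2009), 245--293.

\bibitem{CKR} V. Colin, W. Kazez and R. Roberts, \emph{Taut foliations}, Comm. Anal. Geom. \textbf{27} (2019), 357--375.

\bibitem{El} Y. Eliashberg, \emph{Contact $3$-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier \textbf{42} (1992), 165--192.

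\bibitem{El2} Y. Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. \textbf{8} (2004), 277--293.

\bibitem{ETh} Y. Eliashberg and W. Thurston, \emph{Confoliations}, University Lecture Series \textbf{13}, Amer. Math. Soc., 1998.

\bibitem{Et} J. Etnyre, \emph{On symplectic fillings}, Algebr. Geom. Topol. \textbf{4} (2004), 73--80.

\bibitem{GH} P. Ghiggini and K. Honda, \emph{Giroux torsion and twisted coefficients}, arXiv:0804.1568.

\bibitem{Gir} E. Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. \textbf{66} (1991), 637--677.

\bibitem{Gir2} E. Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. \textbf{141} (2000), 615--689.

\bibitem{KR} W. Kazez and R. Roberts, \emph{$C^0$ approximations of foliations}, Geom. Topol. \textbf{21} (2017), 3601--3657.

\bibitem{NW} K. Niederkr\"uger and C. Wendl, \emph{Weak symplectic fillings and holomorphic curves}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011), 801--853.

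\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004), 311--334.

\bibitem{Sull} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. \textbf{36} (1976), 225--255.

\bibitem{Tis} D. Tischler, \emph{On fibering certain foliated manifolds over $S^1$}, Topology \textbf{9} (1970), 153--154.

\bibitem{Vog} T. Vogel, \emph{On the uniqueness of the contact structure approximating a foliation}, Geom. Topol. \textbf{20} (2016), 2439--2573.

\end{thebibliography}

\end{document}
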